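\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\idty}{\mathds{1}}
\newcommand{\SWAP}{\mathtt{SWAP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}

\title{The $SO(n)$ AKLT and South Pole Chains as Distinct\\ Symmetry Protected Topological Phases: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
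Ragone, in joint work with Nachtergaele, showed that two $O(n)$-invariant quantum spin chains, the dimerized south pole point and the $SO(n)$ AKLT point, lie in different $SO(n)$ symmetry protected topological (SPT) phases. We prove this for all $n\geq 3$ by linear algebra on a finite chain. The largest eigenvalue of a rotation generator on the ground state space is an integer, and it is constant along gapped symmetric paths. Hidden antiferromagnetic order makes it equal to $1$ at the AKLT point, and a staggered $U(n)$ symmetry forbids this value at the south pole. The same two properties give short computations of both $H^2(SO(n),U(1))$ indices, and they also exclude paths which are gapped only in the bulk.

\section{Introduction}

A loop of string wound once around a pole cannot be slid into a loop wound twice. There is no need to try every way of sliding it, because the winding number is an integer which varies continuously. Gapped phases of quantum matter are told apart in the same way, and the length of the argument depends largely on which integer one chooses.

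We are concerned with two points in the phase diagram of nearest-neighbor spin chains with on-site space $\C^n$ and $O(n)$ symmetry. At the \emph{south pole point}, the interaction favors a maximally entangled state on every bond. This model is dimerized~\cite{NU17,ADW20}, and for large $n$ a uniform gap on even chains is proven in~\cite{BMNU21}. The \emph{$SO(n)$ AKLT point} is the frustration-free model of Tu, Zhang, and Xiang~\cite{TZX08}, which for $n=3$ is the AKLT chain~\cite{AKLT88}. The central result of Ragone's thesis~\cite{Rag24} is that no gapped path of $SO(n)$-invariant interactions joins the two.

The proof in~\cite{Rag24}, the only earlier one known to us, takes place on the infinite chain. It extends Ogata's index~\cite{Oga21} to compact Lie groups, relying on the split property~\cite{Mat13} and on automorphic equivalence~\cite{BMNS12}. It then evaluates the index with the excess spin operators of~\cite{BN14}. This requires a random loop representation at the south pole, and matrix product states and spin representations at the AKLT point.

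We follow a more accessible integer. Let $J_\Lambda$ generate the rotations of one coordinate plane on a chain $\Lambda$ of even length, and let $P$ project onto the ground states. We will show that
\[
\|J_\Lambda P\|\neq 1 \ \text{ at the south pole point},\qquad
\|J_\Lambda P\|=1 \ \text{ at the $SO(n)$ AKLT point}.
\]
The first statement holds for every spectral projection, so we never have to find the south pole ground states. The second comes from counting spin configurations.

\subsection{Outline and Novel Contributions}

In Section~\ref{sec:phases}, we recall the two models and the definition of an SPT phase.

Sections~\ref{sec:south}--\ref{sec:main} contain the entire proof of the main result, Theorem~\ref{thm:main}, and use no outside results. The ingredients have a history. The staggered symmetry of the south pole is classical~\cite{Aff90}; see~\cite{EF26} for a recent account. Hidden antiferromagnetic order goes back to~\cite{AKLT88,dNR89}, and to~\cite{TZX08} for general $n$. Following the symmetry of ground states along a path is an idea found in~\cite{PBTO12,BN14}. Our contributions are the choice of invariant, Proposition~\ref{prop:south}, and the inequality of Proposition~\ref{prop:aklt}.

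The last two sections are supplements, independent of each other. In Section~\ref{sec:index}, we recover the index values found in~\cite{Rag24}. At the south pole we use the principle that enlarging a symmetry group can trivialize an index; see for example~\cite{PWW18}. At the AKLT point we use the string order selection rule of Pollmann and Turner~\cite{PT12}, which we derive for split states.

In Section~\ref{sec:bulk}, we separate the two points assuming only a bulk gap. The method is Tasaki's~\cite{Tas18}, building on~\cite{LSM61,AL86,NT02}. Tasaki used it, together with hidden order, to separate the $n=3$ AKLT chain from models of decoupled spins or decoupled dimers. We add the evaluation of the twist operator at the south pole, and an estimate at the AKLT point valid for every $n$.

\section{Gapped Ground State and SPT Phases}\label{sec:phases}

Fix $n\geq 3$.\footnote{For $n=2$ the south pole point is unitarily equivalent to the spin-$1/2$ Heisenberg antiferromagnet, which lies in no gapped phase.} Each site of $\Z$ carries $\C^n$, with standard basis $\ket{1},\dots,\ket{n}$ and the defining action of $SO(n)$. On two sites, let $\SWAP$ exchange the factors and let $Q$ project onto $\xi=n^{-1/2}\sum_i\ket{ii}$. The south pole and $SO(n)$ AKLT interactions are
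\begin{equation}
h^S=\idty-Q,\qquad h^A=\idty+\SWAP-2Q .
\end{equation}
For a finite interval $\Lambda$, their sums over the bonds of $\Lambda$ are denoted $H^S_\Lambda$ and $H^A_\Lambda$. A general interaction $\Phi$ has Hamiltonians $H_\Lambda=\sum_{X\subseteq\Lambda}\Phi(X)$. It is \emph{$SO(n)$-invariant} if each $\Phi(X)$ commutes with $\bigotimes_{x\in X}g$ for all $g\in SO(n)$. We use the notion of phase from~\cite{BN14,Rag24}.

\begin{definition}\label{def:phase}
Two interactions are in the same \textbf{$SO(n)$-SPT phase} if they are joined by a smooth path $\Phi_s$, $s\in[0,1]$, of $SO(n)$-invariant local interactions which is uniformly gapped. This means that there are $\gamma>0$ and $0\leq\epsilon_\Lambda<\gamma$, with $\epsilon_\Lambda\to0$ as $\Lambda\nearrow\Z$, such that for all $s$ and $\Lambda$,
\begin{equation}\label{eq:gap}
\spec\big(H_\Lambda(s)-\lambda_\Lambda(s)\big)\cap(\epsilon_\Lambda,\gamma)=\emptyset,
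\qquad \lambda_\Lambda(s):=\min\spec H_\Lambda(s).
\end{equation}
\end{definition}

The \emph{ground state projection} $P_\Lambda(s)$ is the spectral projection of $H_\Lambda(s)-\lambda_\Lambda(s)$ for $[0,\epsilon_\Lambda]$. By~\eqref{eq:gap} it equals $f(H_\Lambda(s)-\lambda_\Lambda(s))$, where $f$ is any continuous function equal to $1$ on $[0,\epsilon_\Lambda]$ and to $0$ on $[\gamma,\infty)$. Hence $P_\Lambda(s)$ is continuous in $s$.\footnote{Uniformity in $s$ is used only to obtain this continuity. The automorphic equivalence~\cite{BMNS12} used in~\cite{Rag24} requires it too, since it produces continuous unitaries carrying $P_\Lambda(0)$ to $P_\Lambda(s)$.} We will not need locality or differentiability of the path, and we will need~\eqref{eq:gap} only on one long interval of even length.

We single out one generator of rotations. Let $p_\pm$ project onto $\ket{\pm}=(\ket{1}\pm i\ket{2})/\sqrt2$, and set
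\begin{equation}
J=p_+-p_-=i\ket{2}\bra{1}-i\ket{1}\bra{2},\qquad J_\Lambda=\sum_{x\in\Lambda}J_x .
\end{equation}
The matrices $e^{itJ}\in SO(n)$ rotate the first two coordinates. So $J_\Lambda$, whose eigenvalues are integers, commutes with $H_\Lambda$ for every invariant interaction. We also fix the commuting rotations
\begin{equation}
g_1=e^{i\pi J}=\diag(-1,-1,1,\dots,1),\qquad g_2=\diag(1,-1,-1,1,\dots,1).
\end{equation}
Conjugation by $g_2$ and complex conjugation each exchange $p_+$ with $p_-$, and so each sends $J$ to $-J$.

\section{The South Pole Point}\label{sec:south}

For every $v\in U(n)$, both $v\otimes\overline v$ and $\overline v\otimes v$ fix $\xi$. Thus $H^S_\Lambda$ commutes with the staggered action $\rho(v)$, which applies $v$ on even sites and $\overline v$ on odd sites. For a Hermitian $n\times n$ matrix $Y$, the group $\rho(e^{itY})$ has the generator
\begin{equation}\label{eq:N}
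N(Y)=\sum_{x\in\Lambda\text{ even}}Y_x-\sum_{x\in\Lambda\text{ odd}}\overline{Y}_x,
\qquad\text{and}\qquad \rho(v)N(Y)\rho(v)^*=N(vYv^*).
\end{equation}
Notice that $N(J)=J_\Lambda$, and that $N(\idty)=0$ when $|\Lambda|$ is even.

\begin{proposition}\label{prop:south}
If $|\Lambda|$ is even and $P$ is a spectral projection of $H^S_\Lambda$, then $\|J_\Lambda P\|\neq1$.
\end{proposition}

\begin{proof}
The operators $N_i=N(\ket{i}\bra{i})$ commute with each other and with $P$, have integer eigenvalues, and sum to zero. For $i\neq j$, the matrix $\ket{i}\bra{i}-\ket{j}\bra{j}$ is unitarily equivalent to $J$, so~\eqref{eq:N} gives
\[
\|(N_i-N_j)P\|=\|J_\Lambda P\| .
\]
Suppose this number is nonzero. Then the range of $P$ contains a joint eigenvector of the $N_i$ whose eigenvalues $\mu_1,\dots,\mu_n$ are not all zero. They are integers with sum zero, so some $\mu_i\geq1$ and some $\mu_j\leq-1$. Hence $\|J_\Lambda P\|\geq2$.
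\end{proof}

\section{\texorpdfstring{$SO(n)$}{SO(n)} AKLT Chains}\label{sec:aklt}

A \emph{configuration} is a product of vectors from the orthonormal basis $\ket{+},\ket{-},\ket{3},\dots,\ket{n}$. We call a site \emph{charged} if it carries a sign $\pm$, and \emph{neutral} otherwise. A \emph{defect of length $r$} is an interval $[x,x+r]$ whose endpoints carry the same sign and whose interior is neutral. In a configuration without defects the signs alternate. This is hidden antiferromagnetic order.

\begin{lemma}\label{lem:kernel}
The Hamiltonian $H^A_\Lambda$ is nonnegative, and its kernel has the following properties.
\begin{enumerate}
\item[(i)] Every vector in the kernel is a combination of configurations without defects.
\item[(ii)] If $|\Lambda|=n$, no nonzero vector in the kernel is a combination of entirely neutral configurations.
\item[(iii)] If $|\Lambda|$ is even, the kernel contains a vector $\psi$ with $J_\Lambda\psi\neq0$.
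\end{enumerate}
\end{lemma}

\begin{proof}
The operator $h^A/2$ projects onto the symmetric vectors orthogonal to $\xi$. So $H^A_\Lambda\geq0$, and $\psi$ is in its kernel exactly when the following holds at every bond: on fixing basis vectors at all other sites, the remaining two-site vector is antisymmetric up to a multiple of
\[
\sqrt n\,\xi=\ket{+-}+\ket{-+}+\ket{33}+\dots+\ket{nn}.
\]

(i) By this condition, a configuration containing adjacent $++$ or $--$ has coefficient zero, and moving a sign past a neutral neighbor multiplies the coefficient by $-1$. Such moves shorten any defect to length one.

(ii) Since $\xi$ contains $\ket{+-}$, the multiple of $\xi$ always vanishes for a neutral vector. The vector is then totally antisymmetric in $(\C^{n-2})^{\otimes n}$, so it is zero.

(iii) We write one of the states of~\cite{TZX08} in the standard basis. Give the word $i_1\cdots i_{|\Lambda|}$ the coefficient $(-1)^{\#\{x<y\,:\,i_x>i_y\}}$ if the letters occurring an odd number of times are exactly $1$ and $3$, and the coefficient $0$ otherwise. Exchanging distinct adjacent letters reverses the sign of the coefficient, while replacing an adjacent pair $jj$ by $kk$ preserves it. The resulting vector $\psi$ is therefore in the kernel. It is nonzero because the word $1\cdots13$ occurs. Finally, $e^{i\pi J_\Lambda}\psi=g_1^{\otimes|\Lambda|}\psi=-\psi$.
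\end{proof}

Let $D_r$ be the diagonal operator counting the defects of length $r$ in $\Lambda$. If the signs in a configuration are $\sigma_1,\dots,\sigma_m$ from left to right, then $2\sum_j\sigma_j=\sigma_1+\sigma_m+\sum_{j<m}(\sigma_j+\sigma_{j+1})$. Therefore
\begin{equation}\label{eq:JD}
|J_\Lambda|\leq\idty+\sum_r D_r .
\end{equation}
With Lemma~\ref{lem:kernel}, this already shows that $J_\Lambda$ has norm $1$ on the kernel for even chains. Definition~\ref{def:phase} also counts states of energy at most $\epsilon_\Lambda$ as ground states, so we check that defects cost energy.

\begin{proposition}\label{prop:aklt}
There is a constant $C$, depending only on $n$, such that $|J_\Lambda|\leq\idty+CH^A_\Lambda$ for every finite interval $\Lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}(i), the projection onto the event that $[x,x+r]$ is a defect vanishes on $\ker H^A_{[x,x+r]}$. It is thus bounded by a multiple of $H^A_{[x,x+r]}$. Summing over $x$, we find constants $C_r$, independent of $\Lambda$, with
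\begin{equation}\label{eq:short}
D_r\leq C_rH^A_\Lambda .
\end{equation}

To control long defects, take a window $w\subseteq\Lambda$ of $n$ consecutive sites, and let $Z_w$ project onto the configurations which are neutral on $w$. By Lemma~\ref{lem:kernel}(ii), there is $\delta\in(0,1)$, depending only on $n$, such that $H^A_w+\idty-Z_w\geq\delta\idty$.

Let $T_w$ project onto the configurations in which $w$ contains an even number of charged sites, and the nearest charged sites to the left and right of $w$ exist and have the same sign. This is $(\idty+e^{i\pi J_w})/2$ times a projection acting outside $w$, so it commutes with $H^A_w$ and $Z_w$. Multiplying the preceding inequality by $T_w$ gives
\begin{equation}\label{eq:window}
T_wZ_w\leq(1-\delta)T_w+H^A_w .
\end{equation}

We now sum over windows. A defect of length $r$ has at least $r-n$ windows in its interior, and $T_wZ_w=1$ for each of them. On the other hand, if $T_w=1$, the signs from one flanking site to the other cannot alternate, so $w$ meets a defect. A defect of length $r$ meets at most $r+n$ windows, and each bond lies in at most $n$ windows. Hence
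\[
\sum_r(r-n)D_r\leq(1-\delta)\sum_r(r+n)D_r+nH^A_\Lambda,
\qquad\text{and so}\qquad
\sum_r(\delta r-2n)D_r\leq nH^A_\Lambda .
\]
Add $2n+1$ times~\eqref{eq:short} for each of the finitely many $r$ with $\delta r-2n<1$. The result is $\sum_rD_r\leq CH^A_\Lambda$, and~\eqref{eq:JD} completes the proof.
\end{proof}

\section{Two Distinct SPT Phases}\label{sec:main}

We can now prove the central result of~\cite{Rag24}.

\begin{theorem}\label{thm:main}
For every $n\geq3$, the interactions $h^S$ and $h^A$ are not in the same $SO(n)$-SPT phase.
\end{theorem}

\begin{proof}
Suppose a path as in Definition~\ref{def:phase} runs from $h^S$ at $s=0$ to $h^A$ at $s=1$. Choose an interval $\Lambda$ of even length with $C\epsilon_\Lambda<1$, and set $m(s)=\|J_\Lambda P_\Lambda(s)\|$. This function is continuous. It takes integer values, because $J_\Lambda$ commutes with $P_\Lambda(s)$. Therefore it is constant.

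At $s=1$, Lemma~\ref{lem:kernel}(iii) gives $\lambda_\Lambda(1)=0$ and $m(1)>0$. Proposition~\ref{prop:aklt} gives $m(1)\leq1+C\epsilon_\Lambda<2$. So $m(1)=1$, whereas $m(0)\neq1$ by Proposition~\ref{prop:south}.
\end{proof}

\begin{remark}
Like Definition~\ref{def:phase}, the integer $m(s)$ refers to open chains and is sensitive to their ends. The next two sections distinguish the models without reference to a boundary.
\end{remark}

\section{The \texorpdfstring{$H^2(SO(n),U(1))$}{H2(SO(n),U(1))} Index}\label{sec:index}

The index is defined for pure $SO(n)$-invariant states $\omega$ of the infinite chain which are \emph{split}. This means that the GNS representation is a tensor product of irreducible representations of the half-chains $x\leq0$ and $x\geq1$, on spaces $\calH_L$ and $\calH_R$. In~\cite{Rag24} this property is obtained from the gap through~\cite{Mat13}; here we compute the index whenever it is defined.

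We identify observables with their GNS representatives and write $\Omega$ for the cyclic vector. Each $g\in SO(n)$ is implemented by a unitary $V_g$ fixing $\Omega$. Conjugation by $V_g$ preserves the bounded operators on each factor, so $V_g=u^L_g\otimes u^R_g$. The index is the class of the projective representation $u^R$ in $H^2(SO(n),U(1))$.

This group has two elements~\cite{Moo64}. The nontrivial one is the class of the spin representations, in which $g_1$ and $g_2$ act by the anticommuting products of Clifford generators $\gamma_1\gamma_2$ and $\gamma_2\gamma_3$. The scalar by which $u^R_{g_1}$ and $u^R_{g_2}$ fail to commute depends only on the class. So, writing $u=\idty\otimes u^R_{g_1}$ and $V=V_{g_2}$, we have
\begin{equation}\label{eq:nu}
VuV^*=\nu u,\qquad
\nu=\begin{cases}+1&\text{if the index is trivial,}\\-1&\text{if it is nontrivial.}\end{cases}
\end{equation}

\subsection{The south pole index is trivial}

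The south pole ground states of~\cite{BMNU21,Rag24} are limits of finite volume Gibbs states, taken first to zero temperature and then to infinite volume. Every such limit inherits the staggered $U(n)$ symmetry, so the following theorem applies to them.

\begin{theorem}
A pure split state which is invariant under the staggered $U(n)$ action has trivial index.
\end{theorem}

\begin{proof}
The matrix $v=\diag(1,i,i,1,\dots,1)$ commutes with $g_1$ and satisfies $v^2=g_2$. Let $W$ implement its staggered action and fix $\Omega$, so that $W^2=V$. The unitaries $WuW^*$ and $u$ implement the same automorphism, so by irreducibility $WuW^*=cu$ for a scalar $c$. Since $u^2$ is a scalar, $c^2=1$. Thus $VuV^*=c^2u=u$.
\end{proof}

\subsection{The \texorpdfstring{$SO(n)$}{SO(n)} AKLT index is nontrivial}

The AKLT ground states of~\cite{TZX08,Rag24} are \emph{zero energy states}: $\omega(h^A_{x,x+1})=0$ for all $x$. By Lemma~\ref{lem:kernel}(i), defects have probability zero in such a state. We also note that by Schur's lemma every $SO(n)$-invariant state has one-site density matrix $\idty/n$, so that
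\begin{equation}\label{eq:density}
\omega(J_x^2)=2/n .
\end{equation}

\begin{theorem}
A pure, split, $SO(n)$-invariant zero energy state has nontrivial index.
\end{theorem}

\begin{proof}
For $y\geq1$, let $S_y=e^{i\pi(J_1+\dots+J_{y-1})}J_y$. On configurations with alternating signs, $J_0S_y=-J_0^2J_y^2$. Hence $\omega(J_0S_y)=-\omega(J_0^2J_y^2)$.

The contractions $u^*S_y$ and $J_y^2$ commute with all observables supported to the left of $y$. By irreducibility, their weak limit points as $y\to\infty$ are scalars. Along a subsequence we therefore have $u^*S_y\to c\idty$ and, by~\eqref{eq:density}, $J_y^2\to(2/n)\idty$. This gives
\[
c\,\langle\Omega,J_0u\,\Omega\rangle=-4/n^2\neq0 .
\]
But $V\Omega=\Omega$, and $VJ_0uV^*=-\nu J_0u$ by~\eqref{eq:nu}. So $\nu=-1$.
\end{proof}

\section{Paths with a Bulk Gap}\label{sec:bulk}

Finally, we drop all assumptions on finite chains and use the gap condition of~\cite{Tas18,Tas26}. A state $\omega$ has \emph{bulk gap} at least $\gamma>0$ for $\Phi$ if
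\begin{equation}\label{eq:bulk}
\sum_X\omega\big(A^*[\Phi(X),A]\big)\geq\gamma\big(\omega(A^*A)-|\omega(A)|^2\big)
\qquad\text{for all local }A .
\end{equation}
This allows $\Phi$ to have other infinite volume ground states, as a dimerized model does.

\begin{theorem}
Let $\Phi_s$, $s\in[0,1]$, be $SO(n)$-invariant interactions, given by $h^S$ at $s=0$ and by $h^A$ at $s=1$, with
\[
M:=\sup_{s,x}\sum_{X\ni x}|X|^2(\diam X)^2\,\|\Phi_s(X)\|<\infty .
\]
Let $\omega_s$ be a weak-$*$ continuous path of $SO(n)$-invariant states ending at a zero energy state $\omega_1$. Then there is no $\gamma>0$ such that every pair $(\Phi_s,\omega_s)$ satisfies~\eqref{eq:bulk}.
\end{theorem}

\begin{proof}
Suppose there is such a $\gamma$. Choose $\ell\geq2$ with $\eta:=8\pi^2M/(\gamma\ell)<2/n^2$.

\medskip\noindent\textbf{The twist estimate.}
Let $q_x$ be self-adjoint one-site operators with eigenvalues in $\{0,\pm1\}$, and fix an $s$ for which each $\Phi_s(X)$ commutes with $\sum_{x\in X}q_x$. Set
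\[
U(q)=\exp\Big(\frac{2\pi i}{\ell}\sum_{x=1}^{\ell-1}xq_x\Big).
\]
Extend the angles $\theta_x=2\pi x/\ell$ by $0$ for $x\leq0$ and by $2\pi$ for $x\geq\ell$. Conjugating $\Phi_s(X)$ by $U(q)$ is then the same as conjugating it by $e^{iB}$, where $B=\sum_{x\in X}(\theta_x-\theta_{\min X})q_x$ has norm at most $2\pi|X|\diam X/\ell$. By Taylor's theorem,
\[
\big\|e^{-iB}\Phi_s(X)e^{iB}+e^{iB}\Phi_s(X)e^{-iB}-2\Phi_s(X)\big\|\leq4\|B\|^2\|\Phi_s(X)\| .
\]
Add the inequalities~\eqref{eq:bulk} for $A=U(q)$ and $A=U(q)^*$. Only sets $X$ meeting $[1,\ell]$ contribute, so the left side is at most $16\pi^2M/\ell$. Thus
\begin{equation}\label{eq:twist}
|\omega_s(U(q))|^2\geq1-\eta .
\end{equation}
Let $U$ be the twist with $q_x=J_x$, for which~\eqref{eq:twist} holds at every $s$. The rotation $g_2$ sends $U$ to $U^*$, so $\omega_s(U)$ is real. It is continuous and never zero, so its sign is constant.

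\medskip\noindent\textbf{The sign at the south pole.}
At $s=0$, we may also take for $q_x$ the summands of $N(p_+)$ or of $N(p_-)$ in~\eqref{eq:N}. The resulting twists satisfy $U=U_-^*U_+$. They are exchanged by $g_2$, so they have a common expectation $z$. The Cauchy--Schwarz inequality for $U_\pm-z\idty$ gives $\big|\omega_0(U)-|z|^2\big|\leq1-|z|^2$. Hence
\[
\omega_0(U)\geq2|z|^2-1\geq1-2\eta>0 .
\]

\medskip\noindent\textbf{The sign at the AKLT point.}
Take a configuration without defects, with $k$ charged sites in $[1,\ell-1]$. These sites cut $[0,\ell]$ into $k+1$ segments of length at least one. Since the signs alternate, $t=\big|\sum_{x=1}^{\ell-1}xJ_x\big|$ is the total length of every second segment. So $k/2\leq t\leq\ell-k/2$, and on this configuration
\[
\operatorname{Re}U=\cos(2\pi t/\ell)\leq\cos(\pi k/\ell)\leq1-2(k/\ell)^2 .
\]
By~\eqref{eq:density}, the mean of $k$ is $2(\ell-1)/n\geq\ell/n$. Jensen's inequality gives $\omega_1(U)\leq1-2/n^2<1-\eta$. By~\eqref{eq:twist}, this forces $\omega_1(U)<0$, a contradiction.
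\end{proof}

\begin{remark}
These signs match the values of $\nu$ in Section~\ref{sec:index}. Tasaki~\cite{Tas26} has recently shown that the twist index and Ogata's index agree for gapped integer-spin chains with $U(1)\rtimes\Z_2$ symmetry. We have not used that theorem.
\end{remark}

\begin{thebibliography}{BMNU21}
\small
\bibitem[ADW20]{ADW20} M. Aizenman, H. Duminil-Copin, and S. Warzel. Dimerization and N\'eel order in different quantum spin chains through a shared loop representation. \textit{Ann. Henri Poincar\'e} 21 (2020), 2737.
\bibitem[Aff90]{Aff90} I. Affleck. Exact results on the dimerisation transition in $SU(n)$ antiferromagnetic chains. \textit{J. Phys.: Condens. Matter} 2 (1990), 405.
\bibitem[AKLT88]{AKLT88} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki. Valence bond ground states in isotropic quantum antiferromagnets. \textit{Commun. Math. Phys.} 115 (1988), 477.
\bibitem[AL86]{AL86} I. Affleck and E. H. Lieb. A proof of part of Haldane's conjecture on spin chains. \textit{Lett. Math. Phys.} 12 (1986), 57.
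\bibitem[BMNS12]{BMNS12} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims. Automorphic equivalence within gapped phases of quantum lattice systems. \textit{Commun. Math. Phys.} 309 (2012), 835.
\bibitem[BMNU21]{BMNU21} J. E. Bj\"ornberg, P. M\"uhlbacher, B. Nachtergaele, and D. Ueltschi. Dimerization in quantum spin chains with $O(n)$ symmetry. \textit{Commun. Math. Phys.} 387 (2021), 1151. arXiv:2101.11464.
\bibitem[BN14]{BN14} S. Bachmann and B. Nachtergaele. On gapped phases with a continuous symmetry and boundary operators. \textit{J. Stat. Phys.} 154 (2014), 91. arXiv:1307.0716.
\bibitem[dNR89]{dNR89} M. den Nijs and K. Rommelse. Preroughening transitions in crystal surfaces and valence-bond phases in quantum spin chains. \textit{Phys. Rev. B} 40 (1989), 4709.
\bibitem[EF26]{EF26} L. Eck and P. Fendley. Field theory and the biquadratic spin-1 chain. arXiv:2611.26610.
\bibitem[LSM61]{LSM61} E. Lieb, T. Schultz, and D. Mattis. Two soluble models of an antiferromagnetic chain. \textit{Ann. Phys.} 16 (1961), 407.
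\bibitem[Mat13]{Mat13} T. Matsui. Boundedness of entanglement entropy and split property of quantum spin chains. \textit{Rev. Math. Phys.} 25 (2013), 1350017.
\bibitem[Moo64]{Moo64} C. C. Moore. Extensions and low dimensional cohomology theory of locally compact groups. I. \textit{Trans. Amer. Math. Soc.} 113 (1964), 40.
\bibitem[NT02]{NT02} M. Nakamura and S. Todo. Order parameter to characterize valence-bond-solid states in quantum spin chains. \textit{Phys. Rev. Lett.} 89 (2002), 077204.
\bibitem[NU17]{NU17} B. Nachtergaele and D. Ueltschi. A direct proof of dimerization in a family of $SU(n)$-invariant quantum spin chains. \textit{Lett. Math. Phys.} 107 (2017), 1629.
\bibitem[Oga21]{Oga21} Y. Ogata. Classification of symmetry protected topological phases in quantum spin chains. arXiv:2110.04671.
\bibitem[PBTO12]{PBTO12} F. Pollmann, E. Berg, A. M. Turner, and M. Oshikawa. Symmetry protection of topological phases in one-dimensional quantum spin systems. \textit{Phys. Rev. B} 85 (2012), 075125.
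\bibitem[PT12]{PT12} F. Pollmann and A. M. Turner. Detection of symmetry-protected topological phases in one dimension. \textit{Phys. Rev. B} 86 (2012), 125441. arXiv:1204.0704.
\bibitem[PWW18]{PWW18} A. Prakash, J. Wang, and T.-C. Wei. Unwinding short-range entanglement. \textit{Phys. Rev. B} 98 (2018), 125108. arXiv:1804.11236.
\bibitem[Rag24]{Rag24} M. Ragone. \textit{$SO(n)$ AKLT Chains as Symmetry Protected Topological Quantum Ground States}. PhD thesis, University of California, Davis, 2024. arXiv:2403.09951.
\bibitem[Tas18]{Tas18} H. Tasaki. Topological phase transition and $\Z_2$ index for $S=1$ quantum spin chains. \textit{Phys. Rev. Lett.} 121 (2018), 140604. arXiv:1804.04337.
\bibitem[Tas26]{Tas26} H. Tasaki. The equivalence of topological indices for $U(1)\rtimes\Z_2$-symmetric quantum spin chains. arXiv:2609.34119.
\bibitem[TZX08]{TZX08} H.-H. Tu, G.-M. Zhang, and T. Xiang. Class of exactly solvable $SO(n)$ symmetric spin chains with matrix product ground states. \textit{Phys. Rev. B} 78 (2008), 094404. arXiv:0806.1839.
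\end{thebibliography}

\end{document}
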